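\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the $(3/2+\varepsilon)$-Approximation\\
for Weighted 3-Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Yu, and Yu (2026) proved that local search on a $12/7$-power
potential, followed by one greedy pass over small exchanges, is a
$(3/2+\varepsilon)$-approximation for weighted $3$-set packing and for
maximum-weight independent set in induced $K_{1,4}$-free graphs.
We give a short, self-contained proof of their theorem, with the same
exchange sizes and running time. The main step is to let each set of
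the local optimum pay for all of its conflicts by one affine rule.
This replaces the original analysis of local configurations, which uses
nineteen numerical certificates, by a lemma with two cases and two
integer comparisons. We also derive the required consequence of local
optimality by adding multisets and averaging once, without unfolding
the conflict graph into trees.
\end{abstract}

\section{Introduction}\label{sec:intro}
In weighted $k$-set packing we are given a list of sets, each with at
most $k$ elements and a nonnegative rational weight. The task is to
select pairwise disjoint sets whose total weight is as large as
possible. For $k=2$ this is weighted matching. For $k=3$ it models, for
instance, kidney exchange along cycles of length at most
three~\cite{BMR09}, and it is APX-hard already for unit
weights~\cite{CC06}.

The best algorithms for $k=3$ use local search. With unit weights,
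exchanges of constant size give the ratio $3/2+\eps$~\cite{HS89}, and
larger structured exchanges give $4/3+\eps$~\cite{Cyg13,FY14}.
After the first results for general weights~\cite{AH98,CH01},
Berman~\cite{Ber00} obtained $2+\eps$ by searching on squared weights.
Berman and Krysta~\cite{BK03} studied other powers.
The ratio of squared-weight search was lowered by
Neuwohner~\cite{Neu21}, then to $1.786$ by Thiery and
Ward~\cite{TW23}, and then to its limit $\sqrt3$ by
Thiery~\cite{Thi23}. Tong and Xu~\cite{TX26} reached $1.6908$ with a
second phase that works on the true weights. Wang, Yu, and
Yu~\cite{WYY26} combined such a phase with the exponent $12/7$ and
reached $3/2+\eps$. For large $k$, Taziki and Zenklusen~\cite{TZ26}
gave a different two-phase algorithm, and the ratio $(1/4+o(1))k$ has
since been obtained~\cite{HM26,HMWZC26}. These asymptotic results do
not give $3/2+\eps$ for $k=3$, and we know of no proof of that bound
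other than the one in~\cite{WYY26}.

\subsection{The result}
We reprove the main theorem of~\cite{WYY26} in full. Below, $n$ is the
number of sets or vertices and $L$ is the bit length of the input.

\begin{theorem}[Wang, Yu, and Yu]\label{thm:main}
Fix a rational $\eps\in(0,1]$. Weighted $3$-set packing, and more
generally maximum-weight independent set in induced $K_{1,4}$-free
graphs, has a deterministic $(3/2+\eps)$-approximation that runs in
time $n^{4^{O(1/\eps)}}\operatorname{poly}(L)$. The algorithm has two
phases. An exchange of the first inserts at most
$4^{\lceil1/\eps\rceil}-1$ sets, and the second examines $O(n^3)$
insertions of at most three sets.
\end{theorem}

\subsection{How the proof fits together}
We keep the algorithm of~\cite{WYY26} and the outline of its analysis.
Let $A$ be the result of the first phase and $O$ an optimum. Local
optimality lets us split the potential of each member of $A$ into
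\emph{transfers} to its neighbors in $O$ and a \emph{residual}. A
charging inequality then bounds the weight of $O$ by $3/2$ times the
weight of $A$ plus one sixth of the gains of some disjoint small
exchanges. The second phase collects a ninth of these gains, and
$9/6=3/2$.

Most of the original proof is spent on the charging inequality. There,
each member of $O$ gets an owner in $A$, and the charge to $a\in A$
depends on how many neighbors $a$ owns and on the types of the owners
of the others. The resulting cases are treated one at a time
in~\cite[Section~4 and Appendices~A--B]{WYY26}. We instead fix two
prices $\mu_a,\nu_a$ \emph{before} choosing owners, and charge $a$ the
amount $\mu_aF+\nu_a$ on every edge that carries a transfer $F$. The
bound on the total charge to $a$ then does not depend on the owners at
all. What remains is to find the prices as functions of one parameter,
and Lemma~\ref{lem:prices} does this explicitly.

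The construction of the transfers also becomes shorter. We define the
quantities that~\cite{WYY26} computes on trees as maxima over multisets
of vertices, and we average them before any nonlinear step. This gives
one exact decomposition, in place of a separately corrected one for
each depth.

Several ingredients are not ours. The two-phase design is due to Tong
and Xu~\cite{TX26}. From~\cite{WYY26} we take the greedy bound, the
decomposition and its extremal choice, the form of the charging
inequality with its discount of one sixth, and the level-set argument,
recursion, and idea of averaging in Section~\ref{sec:local}. Bounding
a weight by a tangent line in its potential goes back to
Berman~\cite{Ber00}. Everything we use is proved below.

Section~\ref{sec:model} states the algorithm, and
Section~\ref{sec:recovery} analyzes its second phase.
Section~\ref{sec:charging} proves the charging inequality, and
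Section~\ref{sec:local} supplies its hypothesis.
Section~\ref{sec:final} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:limits} comments on the limits of the method.

\section{Model and algorithm}\label{sec:model}
\subsection{Independent sets and exchanges}
Packings are the independent sets of the conflict graph, in which two
input sets are adjacent if they intersect. This graph has no induced
$K_{1,4}$, since three elements cannot meet four disjoint sets. We
therefore work throughout with an induced $K_{1,4}$-free graph with
vertex weights $w$. We delete the vertices of weight zero and assume
that $n\ge1$ vertices remain. Functions on vertices are extended to
sets by summation, and $N[\cdot]$ denotes the closed neighborhood. The
only property of the graph that we need is
\begin{equation}\label{eq:three}
 |N[u]\cap I|\le3\qquad
 \text{for every vertex $u$ and every independent set $I$.}
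\end{equation}

For independent sets $A$ and $X$, put $\N_A(X)=A\cap N[X]$.
\emph{Inserting} $X$ into $A$ produces the independent set
$(A\setminus\N_A(X))\cup X$. The weight changes by the \emph{gain}
\[
 g_A(X)=w(X)-w(\N_A(X)).
\]
Unlike~\cite{WYY26}, we allow $X$ to meet $A$. A common vertex is
simply deleted and put back, so no separate treatment is needed.

\subsection{Power local search and a greedy pass}
Let $M$ be the largest weight, and set
\[
 p=\frac{12}7,\qquad r=\frac7{12},\qquad H=\lceil1/\eps\rceil,\qquad
 \tau=\frac{\eps M}{30n},\qquad
 Q(u)=\bigl\lfloor(w(u)/\tau)^p\bigr\rfloor .
\]
All choices below follow a fixed order.
\begin{description}
\item[Phase 1.] Start from $A=\varnothing$. As long as some independent
set $X$ with $|X|\le4^H-1$ satisfies $Q(X)>Q(\N_A(X))$, insert $X$
into $A$.
\item[Phase 2.] Keep $A$ fixed and let $U=\varnothing$. Scan the
independent sets $X$ with $|X|\le3$ and $g_A(X)>0$, from largest gain
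to smallest. If $X\cap N[U]=\varnothing$, \emph{accept} $X$ and add its
vertices to $U$. Return $B=(A\setminus\N_A(U))\cup U$.
\end{description}
The set $U$ stays independent, so $B$ is independent. We write $\Delta$
for the sum of $g_A(X)$ over the accepted sets $X$.

\section{Gain recovery}\label{sec:recovery}
The following bound is from~\cite[Section~3]{WYY26}. We write
$[y]_+=\max\{y,0\}$.

\begin{lemma}\label{lem:greedy}
We have $w(B)\ge w(A)+\Delta$. If $C_1,\dots,C_\ell$ are disjoint
subsets of an independent set $O$, each of size at most three, then
$\sum_i[g_A(C_i)]_+\le9\Delta$.
\end{lemma}
\begin{proof}
The accepted sets partition $U$, and $\N_A(U)$ is the union of the
corresponding sets $\N_A(X)$. Hence $w(B)-w(A)=g_A(U)\ge\Delta$.

Each $C_i$ of positive gain is scanned. Either it is accepted, or it
meets $N[X]$ for some $X$ accepted earlier. In both cases some accepted
$X$ has $g_A(X)\ge g_A(C_i)$ and $N[X]\cap C_i\ne\varnothing$. By
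\eqref{eq:three} we have $|N[X]\cap O|\le9$, so one $X$ serves at most
nine indices $i$.
\end{proof}

\section{A charging inequality with linear prices}\label{sec:charging}
In this section and the next, $\Gamma$ is a finite simple bipartite
graph with sides $A$ and $O$ and maximum degree at most three. We write
$\sim$ for adjacency and $\N(X)$ for the set of neighbors of
$X\subseteq O$. The letters $a,b$ denote vertices of $A$.

Let $v$ assign positive weights to the vertices of $\Gamma$. A
\emph{decomposition} of $v$ consists of a residual $t_a\ge0$ for each
$a\in A$ and a transfer $F_{oa}\ge0$ for each edge $oa$, such that
\begin{align}
 v_a^p&=t_a+\sum_{o\sim a}F_{oa}
   &&\text{for every }a\in A,\label{eq:budget}\\
 v_o^p&\le\sum_{b\sim o}F_{ob}+\sum_{b\sim o,\;b\ne a}t_b
   &&\text{for every edge }oa.\label{eq:demand}
\end{align}

\begin{theorem}\label{thm:charging}
Suppose that $v$ has a decomposition and no vertex of $O$ is isolated.
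Then $O$ can be partitioned into possibly empty groups $C_a$, $a\in A$,
where $C_a$ consists of neighbors of $a$, so that
\[
 v(O)\le\frac32v(A)+\frac16\sum_{a\in A}
 \bigl[v(C_a)-v(\N(C_a))\bigr]_+.
\]
\end{theorem}

\subsection{Pricing one vertex}
Consider a vertex of $A$ with weight $W$ and residual $s^p$. It will
pay $\mu$ per unit of transfer and a fee $\nu$ per edge, for a total of
at most $3\nu+\mu(W^p-s^p)$. In the lemma, $Y$ bounds the weight of a
neighbor that receives total transfer $x$ and sees two further
residuals $s_1^p$ and $s_2^p$.

\begin{lemma}\label{lem:prices}
Let $W>0$ and $0\le s\le W$. There are $\mu,\nu>0$ with
\begin{equation}\label{eq:fee}
 \nu\ge\max\bigl\{\tfrac12s,\ \tfrac16W+\tfrac5{18}s\bigr\}
\end{equation}
such that the following holds for all $x\ge0$ and
$s\ge s_1\ge s_2\ge0$, where $Y=(x+s_1^p+s_2^p)^r$.
\begin{enumerate}
\item[(a)] If $s\ge W/3$, then
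 $\;3\nu+\mu(W^p-s^p)\le\frac32W\;$ and
 $\;Y\le\mu x+\nu+\frac12(s_1+s_2)$.
\item[(b)] If $s<W/3$, then
 $\;3\nu+\mu(W^p-s^p)\le\frac43W\;$ and
 $\;\frac56Y\le\mu x+\nu+\frac5{18}(s_1+s_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, assume $W=1$. The comparisons $2^{19}<3^{12}$ and
$2^5\cdot3^7<5^7$, that is, $524288<531441$ and $69984<78125$, give
\begin{equation}\label{eq:numbers}
 2^r\le\tfrac32,\qquad (3/2)^{5/7}\ge\tfrac43,\qquad 2^{5/7}\le\tfrac53 .
\end{equation}
For $\lambda>0$ and $y\ge0$, the weighted AM--GM inequality gives the
tangent bound
\begin{equation}\label{eq:tangent}
 y^r\le\tfrac5{12}\lambda+\tfrac7{12}\lambda^{-5/7}y .
\end{equation}

\emph{Case} (a). Take
\[
 \lambda=\tfrac12+\tfrac12s,\qquad
 \mu=\tfrac7{12}\lambda^{-5/7},\qquad
 \nu=\tfrac16+\tfrac13s=\tfrac13\lambda+\tfrac16s .
\]
Then \eqref{eq:fee} holds, and $s\le\lambda\le2s$. Since $u^{5/7}$ is
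concave and $\lambda$ is the midpoint of $[s,1]$,
\[
 \mu(1-s^p)=\lambda^{-5/7}\int_s^1u^{5/7}\,du\le1-s=\tfrac32-3\nu .
\]
This is the first inequality. For the second, note that
$(y+s_2^p)^r-y^r$ is nonincreasing in $y$, so for $y\ge s_2^p$ it is at
most $(2^r-1)s_2\le s_2/2$. With \eqref{eq:tangent} we get
\[
 Y\le(x+s_1^p)^r+\tfrac12s_2
  \le\mu x+\tfrac5{12}\lambda+\mu s_1^p+\tfrac12s_2 .
\]
Put $z=s_1/\lambda\in[0,1]$. AM--GM gives $7z^{12/7}\le2z+5z^2$.
Moreover, $1-4z+5z^2$ is at most $1$ on $[0,\frac45]$ and at most $2z$
on $[\frac15,1]$. Therefore
\[
 \tfrac5{12}\lambda+\mu s_1^p-\tfrac12s_1
 =\tfrac1{12}\lambda\,(5+7z^{12/7}-6z)
 \le\tfrac1{12}\lambda\,\bigl(4+\max\{1,2z\}\bigr)
 \le\tfrac13\lambda+\tfrac16s=\nu ,
\]
where the last inequality uses $\lambda\le2s$ and $s_1\le s$. This
proves (a).

\emph{Case} (b). Take
\[
 \lambda=\tfrac12+\tfrac34s,\qquad
 \mu=\tfrac56\cdot\tfrac7{12}\lambda^{-5/7},\qquad
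 \nu=\tfrac56\cdot\tfrac5{12}\lambda .
\]
Then $\nu-\frac16-\frac5{18}s=(2-5s)/288>0$ and $\frac16>\frac12s$, so
\eqref{eq:fee} holds. The concave function
$(2\lambda)^{5/7}=(1+\frac32s)^{5/7}$ is at least $1+s$ at $s=0$ and,
by \eqref{eq:numbers}, at $s=\frac13$, hence also in between. Thus
$\lambda^{-5/7}\le\frac53(1+s)^{-1}$. Since $1-s^p\le1-s^2$,
\[
 3\nu+\mu(1-s^p)
 \le\tfrac56\bigl(\tfrac58+\tfrac{15}{16}s+\tfrac{35}{36}(1-s)\bigr)
 \le\tfrac56\bigl(\tfrac58+\tfrac{35}{36}\bigr)
 =\tfrac{575}{432}<\tfrac43 .
\]
Next, \eqref{eq:tangent} gives
$\frac56Y\le\mu x+\nu+\mu s_1^p+\mu s_2^p$. We have
$s_i/\lambda\le s/\lambda\le(2/3)^2$, so
$(s_i/\lambda)^{5/7}\le(3/4)^2$ by \eqref{eq:numbers}. Hence
$\mu s_i^p\le\frac56\cdot\frac7{12}\cdot\frac9{16}s_i\le\frac5{18}s_i$,
which proves (b).
\end{proof}

\subsection{Choosing owners and summing the charges}
\begin{proof}[Proof of Theorem~\ref{thm:charging}]
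The decompositions of $v$ form a nonempty compact set. Choose one that
maximizes $\sum_at_a$. We claim that
\begin{equation}\label{eq:largest}
 F_{oa}>0\quad\Longrightarrow\quad t_a=\max_{b\sim o}t_b .
\end{equation}
If $F_{oa}>0$ and $t_b>t_a$ for some $b\sim o$, move
$\delta=\min\{F_{oa},t_b-t_a\}$ from $F_{oa}$ to $t_a$. This preserves
\eqref{eq:budget}. The right side of \eqref{eq:demand} decreases only
for the edge $oa$, and only by $\delta$. Before the move it exceeded
the right side for the edge $ob$ by $t_b-t_a\ge\delta$. So we still
have a decomposition, contrary to maximality.

Put $s_a=t_a^r$, and let $\mu_a,\nu_a$ be the prices that
Lemma~\ref{lem:prices} gives for $W=v_a$ and $s=s_a$. Let
$S=\{a:s_a<v_a/3\}$. For each $o\in O$, choose an \emph{owner} among
its neighbors of largest residual, taking one with the smallest price
$\mu$. Let $C_a$ be the set of vertices owned by $a$.

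Fix $o\in C_a$ and put $x=\sum_{b\sim o}F_{ob}$. By \eqref{eq:largest}
and the choice of the owner, $\mu_ax\le\sum_{b\sim o}\mu_bF_{ob}$. The
other neighbors $b$ of $o$ have $s_b\le s_a$. We use their values $s_b$
as $s_1,s_2$ in Lemma~\ref{lem:prices} for $a$, with zero for a missing
neighbor. Then $v_o\le Y$ by \eqref{eq:demand}. Applying the lemma at
$a$, and \eqref{eq:fee} at the other neighbors, we obtain
\[
 \sum_{b\sim o}(\mu_bF_{ob}+\nu_b)\ \ge\
 \begin{cases}
  v_o&\text{if }a\notin S,\\[3pt]
  \frac56v_o+\frac16\sum_{b\sim o,\;b\ne a}v_b&\text{if }a\in S.
 \end{cases}
\]
Now sum over $o\in O$. By \eqref{eq:budget} and
Lemma~\ref{lem:prices}, the left sides add up to at most
\[
 \sum_{b\in A}\bigl(3\nu_b+\mu_b(v_b^p-s_b^p)\bigr)
 \le\tfrac32v(A)-\tfrac16v(S).
\]
Rearranging gives
\[
 v(O)\le\frac32v(A)+\frac16\sum_{a\in S}
 \Bigl(v(C_a)-v_a-\sum_{o\in C_a}\ \sum_{b\sim o,\;b\ne a}v_b\Bigr).
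\]
In the term for $a$, every vertex of $\N(C_a)$ has its weight
subtracted at least once. So this term is at most
$[v(C_a)-v(\N(C_a))]_+$, and the theorem follows.
\end{proof}

\section{From local optimality to a decomposition}\label{sec:local}
A decomposition exists as soon as the potentials on $A$ are enlarged by
the factor $1+1/H$.

\begin{theorem}\label{thm:local}
Let $c_a\ge0$ for $a\in A$ and $q_o\ge0$ for $o\in O$. Suppose that
$q(X)\le c(\N(X))$ for every $X\subseteq O$ with $|X|\le4^H-1$. Then
there are $t_a,F_{oa}\ge0$ that satisfy
\eqref{eq:budget} and \eqref{eq:demand} with $(1+1/H)c_a$ in place of
$v_a^p$ and $q_o$ in place of $v_o^p$.
\end{theorem}

\begin{proof}
Consider multisets $m:A\cup O\to\mathbb Z_{\ge0}$. The \emph{size} of
$m$ is $\sum_om(o)$, its \emph{value} is
$\sum_oq_om(o)-\sum_ac_am(a)$, and its \emph{deficit} on an edge $oa$
is $m(o)-m(a)$. All three are additive in $m$. Call $m$ \emph{closed}
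if no deficit is positive.

A closed multiset of size at most $4^H-1$ has value at most zero.
Indeed, for $j\ge1$ let $X_j=\{o:m(o)\ge j\}$ and
$D_j=\{a:m(a)\ge j\}$. Then $|X_j|\le4^H-1$ and
$\N(X_j)\subseteq D_j$, so the value $\sum_j(q(X_j)-c(D_j))$ is a sum
of nonpositive terms.

Put $T_h=(4^h-1)/3$. For an edge $e$ and $0\le h\le H$, let $x_e^h$ be
the largest value of a multiset of size at most $T_h$ whose deficit is
at most one on $e$ and at most zero on all other edges. The maximum
exists, because multiplicities above $T_h$ are never useful. Clearly
$x_e^h\ge0$ and $x_e^0=0$. We claim that
\begin{align}
 \sum_{o\sim a}x_{oa}^h&\le c_a&&(0\le h\le H),\label{eq:capacity}\\
 x_{oa}^{h+1}&\ge q_o-\sum_{b\sim o,\;b\ne a}
   \Bigl(c_b-\sum_{z\sim b,\;z\ne o}x_{zb}^h\Bigr)
   &&(0\le h<H).\label{eq:step}
\end{align}
For \eqref{eq:capacity}, add up optimal multisets for the edges at $a$,
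and add one copy of $a$. The sum is closed and has size at most
$3T_h\le4^H-1$, so its value is at most zero.

For \eqref{eq:step}, add up optimal multisets for the at most four
edges $zb$ on the right side, and add one copy of $o$. Now the deficit
is at most one on these edges and on the edges at $o$, and at most zero
elsewhere. Each of these edges other than $oa$ ends in a neighbor
$b\ne a$ of $o$. Add one copy of each such $b$. The result has size at
most $4T_h+1=T_{h+1}$ and is admissible for $x_{oa}^{h+1}$. Its value
is the right side of \eqref{eq:step}.

Define
\[
 F_{oa}=\frac1H\sum_{h=1}^Hx_{oa}^h,\qquad
 t_a=\Bigl(1+\frac1H\Bigr)c_a-\sum_{o\sim a}F_{oa}.
\]
Then \eqref{eq:budget} holds, and $t_a\ge0$ by \eqref{eq:capacity}.
Average \eqref{eq:step} over $h=0,\dots,H-1$. The average of
$x_{zb}^h$ over this range is $F_{zb}-x_{zb}^H/H$, and
$\sum_zx_{zb}^H\le c_b$ by \eqref{eq:capacity}. Hence
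\[
 q_o\le F_{oa}+\sum_{b\sim o,\;b\ne a}
   \Bigl(c_b+\frac{c_b}H-\sum_{z\sim b,\;z\ne o}F_{zb}\Bigr)
 =F_{oa}+\sum_{b\sim o,\;b\ne a}(t_b+F_{ob}),
\]
which is \eqref{eq:demand}.
\end{proof}

\section{Approximation guarantee and running time}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the result of Phase~1, let $O^\star$ be a maximum-weight
independent set, and let $O=\{o\in O^\star:Q(o)>0\}$. Form $\Gamma$ on
disjoint copies of $A$ and $O$, with $o\sim a$ when $a\in N[o]$. By
\eqref{eq:three}, its degrees are at most three. Also
$\N(X)=\N_A(X)$ for $X\subseteq O$.

Set $q_o=\tau^pQ(o)$ and $c_a=w(a)^p$. Since Phase~1 has stopped, every
$X\subseteq O$ with $|X|\le4^H-1$ satisfies
\[
 q(X)\le\tau^pQ(\N_A(X))\le c(\N(X)).
\]
In particular, no vertex of $O$ is isolated. By
Theorem~\ref{thm:local}, the weights
\[
 v_o=\tau Q(o)^r\quad(o\in O),\qquad
 v_a=(1+1/H)^r\,w(a)\quad(a\in A)
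\]
have a decomposition. Let $C_a$ be the groups given by
Theorem~\ref{thm:charging}. They are disjoint and have size at most
three. As $v_o\le w(o)$ and $v_a\ge w(a)$, we have
$v(C_a)-v(\N(C_a))\le g_A(C_a)$. Moreover $(1+1/H)^r\le1+r\eps$. So
Theorem~\ref{thm:charging} and Lemma~\ref{lem:greedy} give
\[
 v(O)\le\Bigl(\frac32+\frac{7\eps}8\Bigr)w(A)+\frac96\Delta
     \le\Bigl(\frac32+\frac{7\eps}8\Bigr)w(B).
\]
Every vertex $u$ satisfies $w(u)<\tau(Q(u)+1)^r\le\tau Q(u)^r+\tau$.
Since $M\le w(O^\star)$, it follows that
$v(O)\ge w(O^\star)-n\tau\ge(1-\eps/30)\,w(O^\star)$. Finally, for
$\eps\le1$,
\[
 \Bigl(\frac32+\eps\Bigr)\Bigl(1-\frac\eps{30}\Bigr)
 \ge\frac32+\frac{11\eps}{12}\ge\frac32+\frac{7\eps}8 .
\]
Therefore $w(O^\star)\le(3/2+\eps)\,w(B)$.

It remains to bound the running time. The number $Q(u)$ is the largest
integer $j$ with $j^7\le(w(u)/\tau)^{12}$, so binary search finds it in
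exact rational arithmetic. Each exchange in Phase~1 raises the integer
$Q(A)$, which never exceeds $n(30n/\eps)^{12/7}$. Finding an exchange
takes $O(n^{4^H-1})$ tests, each of polynomial cost. Phase~2 sorts and
scans $O(n^3)$ sets. The total is
$n^{4^{O(1/\eps)}}\operatorname{poly}(L)$.
\end{proof}

\section{Limits}\label{sec:limits}
The new proof improves neither the ratio nor the running time. The
examples in~\cite[Appendices~C and~D]{WYY26}, which we have not used,
show that a run of this algorithm can end with ratio exactly $3/2$,
and that exponents $p<\log_{3/2}2$ or $p\ge1.83$ lose the guarantee.
Some numerical information about $p$ must therefore enter any analysis.
Here it enters only in Lemma~\ref{lem:prices}, where the inequality
$2^r\le3/2$ is precisely the necessary condition $p\ge\log_{3/2}2$.

\begin{thebibliography}{99}
\small
\bibitem{AH98} E.~M. Arkin and R.~Hassin.
On local search for weighted $k$-set packing.
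\emph{Mathematics of Operations Research}, 23(3):640--648, 1998.

\bibitem{Ber00} P.~Berman.
A $d/2$ approximation for maximum weight independent set in $d$-claw
free graphs. In \emph{SWAT}, LNCS 1851, pages 214--219, 2000.

\bibitem{BK03} P.~Berman and P.~Krysta.
Optimizing misdirection. In \emph{SODA}, pages 192--201, 2003.

\bibitem{BMR09} P.~Bir\'o, D.~F. Manlove, and R.~Rizzi.
Maximum weight cycle packing in directed graphs, with application to
kidney exchange programs.
\emph{Discrete Mathematics, Algorithms and Applications},
1(4):499--517, 2009.

\bibitem{CH01} B.~Chandra and M.~M. Halld\'orsson.
Greedy local improvement and weighted set packing approximation.
\emph{Journal of Algorithms}, 39(2):223--240, 2001.

\bibitem{CC06} M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a.
Complexity of approximating bounded variants of optimization problems.
\emph{Theoretical Computer Science}, 354(3):320--338, 2006.

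\bibitem{Cyg13} M.~Cygan.
Improved approximation for 3-dimensional matching via bounded pathwidth
local search. In \emph{FOCS}, pages 509--518, 2013.

\bibitem{FY14} M.~F\"urer and H.~Yu.
Approximating the $k$-set packing problem by local improvements.
In \emph{ISCO}, LNCS 8596, pages 408--420, 2014.

\bibitem{HM26} M.~Hajiaghayi and D.~Mittal.
Settling the approximability of $k$-set packing, $k$-dimensional
matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.

\bibitem{HMWZC26} M.~Hu, J.~Ma, J.~Wu, A.~Zhang, and Y.~Chen.
Almost tight bound for weighted $k$-set packing.
arXiv:2612.06893, 2026.

\bibitem{HS89} C.~A.~J. Hurkens and A.~Schrijver.
On the size of systems of sets every $t$ of which have an SDR, with an
application to the worst-case ratio of heuristics for packing problems.
\emph{SIAM Journal on Discrete Mathematics}, 2(1):68--72, 1989.

\bibitem{Neu21} M.~Neuwohner.
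An improved approximation algorithm for the maximum weight independent
set problem in $d$-claw free graphs.
In \emph{STACS}, pages 53:1--53:20, 2021.

\bibitem{TZ26} M.~Taziki and R.~Zenklusen.
Improved approximation for weighted $k$-set packing via a simple
two-phase approach. arXiv:2611.20724, 2026.

\bibitem{Thi23} T.~Thiery.
\emph{Approximation Algorithms for Independence Systems}.
PhD thesis, Queen Mary University of London, 2023.

\bibitem{TW23} T.~Thiery and J.~Ward.
An improved approximation for maximum weighted $k$-set packing.
In \emph{SODA}, pages 1138--1162, 2023.

\bibitem{TX26} W.~Tong and Y.~Xu.
Breaking the $\sqrt3$ barrier for maximum weighted 3-set packing.
arXiv:2610.10036, 2026.

\bibitem{WYY26} C.~Wang, D.~Yu, and W.~Yu.
A $(3/2+\varepsilon)$-approximation for weighted 3-set packing.
arXiv:2611.28541, 2026.
\end{thebibliography}
\end{document}
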